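\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{result}[definition]{Result}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\zt}{\zeta}
\newcommand{\bdy}{\partial}
\newcommand{\OM}{\Omega}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\smoo}{\mathcal{C}}
\newcommand{\poi}{{\sf p}}
\newcommand{\bv}[1]{{#1}^{\bullet}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
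\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Complex geodesics beyond visibility]{Complex geodesics, their continuity beyond visibility,\\
and a non-Borel class of convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a sufficient condition for all complex geodesics of a bounded convex domain in $\C^n$ to
extend continuously to the closed disc. It holds for every convex domain with the visibility
property, hence for every $\C$-strictly convex domain, and also for some domains that are not
visible. This answers a question of Bracci and \"Okten. We show that the absence of analytic discs
in the boundary is neither necessary nor sufficient for continuous extension. Finally, for
$n\geq 3$, the convex domains all of whose complex geodesics extend continuously do not form a Borel
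set. On the family of domains that proves this, our condition is necessary as well as sufficient.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Throughout, $\OM$ is a bounded convex domain in $\C^n$, $n\geq 2$. We write $K_\OM$ for its Kobayashi
distance, $d_\OM$ for the Euclidean distance to $\bdy\OM$, and $\poi$ for the Kobayashi distance of
the unit disc $\D$, so that $\poi(0,r)=\tanh^{-1}r$. A \emph{complex geodesic} is a holomorphic
isometric embedding $f:(\D,\poi)\to(\OM,K_\OM)$. By the work of Lempert \cite{Le} and Royden--Wong
\cite{RW}, any two points of $\OM$ lie on one. We ask when every complex geodesic of $\OM$ extends
continuously to $\overline\D$. Lempert proved this for smooth strongly convex domains, and Mercer
\cite{Me} for $m$-convex domains. The following result allows points of infinite type.

\begin{result}[Bharali, {\cite[Theorem 1.4]{Bh}}]\label{R:Bh}
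Suppose that $\bdy\OM$ is $\smoo^1$-smooth and that there are $C>0$ and $\alpha\in(0,1)$ such that,
in unitary coordinates $(z',z_n)$ adapted to any boundary point and in a neighbourhood of fixed size,
$\OM$ lies in $\{\im z_n\geq C\exp(-\|z'\|^{-\alpha})\}$. Then all complex geodesics of $\OM$ extend
continuously to $\overline\D$.
\end{result}

By a \emph{complex face} of $\OM$ we mean a nonempty set $H\cap\bdy\OM$, where $H$ is a complex affine
hyperplane disjoint from $\OM$. If every complex face is a point, as in Result~\ref{R:Bh}, then $\OM$
is \emph{$\C$-strictly convex}. Continuous extension was proved for such domains by Zimmer \cite{Zi}
when the boundary is $\smoo^{1,\alpha}$-smooth, and by Maitra \cite{Ma} under a Dini-type condition.
These results are now understood through the notion of visibility \cite{BZ,BNT}. Fix $o\in\OM$ and put
\[
 (z|\tilde z)_o:=\tfrac12\big(K_\OM(o,z)+K_\OM(o,\tilde z)-K_\OM(z,\tilde z)\big).
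\]
By \cite[Proposition 2.5]{BNT}, $\OM$ is \emph{visible} if and only if
\begin{equation}\label{E:vis}
 \limsup_{z\to p,\ \tilde z\to q}(z|\tilde z)_o<\infty
\end{equation}
for all distinct $p,q\in\bdy\OM$. We take this as the definition. The best general result that we
know of is the following; see also \cite{NS}.

\begin{result}[Nikolov, \cite{N1,N2}]\label{R:Ni}
If $\OM$ is visible, then all its complex geodesics extend continuously to $\overline\D$. Every
bounded $\C$-strictly convex domain is visible, whatever the regularity of its boundary.
\end{result}

There are two natural guesses for a necessary and sufficient condition. One is that $\bdy\OM$
contain no analytic disc. This is suggested by \cite[Example 1.2]{Bh}, where such discs produce
discontinuous geodesics. The other is visibility, and Bracci and \"Okten ask in
\cite[Question 3.7]{BO} whether it is necessary. Both guesses are wrong.

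Let $r_\OM(z;v)$ be the largest radius of an affine disc in $\overline\OM$ with centre $z$ and
direction $v$. The proof of Result~\ref{R:Bh} rests on the bound
$r_\OM(z;v)\lesssim[\log(1/d_\OM(z))]^{-1/\alpha}$. Our first example shows that this bound does not
suffice when $\alpha=1$.

\begin{example}\label{Ex:bad}
For each $n\geq2$ there is a bounded convex domain $\OM\subset\C^n$ with $\smoo^{1,1}$-smooth boundary
that contains no analytic disc, such that $r_\OM(z;v)\leq C/\log(1/d_\OM(z))$ for all $z$ near
$\bdy\OM$ and all $v\neq0$, and which has a complex geodesic with no radial limit at $1$.
\end{example}

\begin{example}\label{Ex:good}
The bounded convex domain $\{z\in\C^2:\re z_1>0,\ |z_1|^2/\re z_1+|z_2|^2<1\}$ has the disc
$\{0\}\times\D$ in its boundary and is not visible. Yet all its complex geodesics extend
holomorphically to a neighbourhood of $\overline\D$.
\end{example}

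To state a criterion that goes beyond visibility, we need two definitions. Let $w$ be a point near
which $\bdy\OM$ is $\smoo^1$-smooth, and let $\nu_w$ be the inward unit normal there. Put
\[
 \ell_w(z):=\ip{z-w}{\nu_w},\qquad H_w:=\{\ell_w=0\},\qquad \pi_w(z):=z-\ell_w(z)\nu_w .
\]
Thus $\re\ell_w\geq d_\OM$ on $\OM$, and $\pi_w$ is the orthogonal projection onto the complex tangent
hyperplane $H_w$. We write $m$ for normalized arc length on $\bdy\D$ and $\bv g$ for the radial
boundary values of $g$.

\begin{definition}\label{D:theta}
For $\delta>0$, let $\Theta(w,\delta)$ be the supremum of $\|g(r)-g(0)\|$ over all $r\in(0,1)$ and all
holomorphic maps $g:\D\to\pi_w(\OM)$ such that
\[
 \int_{\bdy\D}\dist(\bv g,\OM)\,dm\,\leq\,\delta(1-r).
\]
\end{definition}

\begin{definition}\label{D:trans}
A sequence of boundary points $w_j\to w$ converges \emph{transversally} if there are points
$z_j\in\OM$ with $\re\ell_w(z_j)+|\ell_{w_j}(z_j)|=o(|\ell_w(z_j)|)$.
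\end{definition}

Points that approach $w$ along a $\smoo^1$ curve in $\bdy\OM$ transverse to $H_w$ converge
transversally: take $z_j$ very close to $w_j$. In the unit ball, transversal convergence means that
$\|w_j-w\|^2=o(|1-\ip{w_j}{w}|)$, which excludes complex-tangential approach.

We call $\bdy\OM$ \emph{Dini-smooth} near a point if it is $\smoo^1$-smooth there and the modulus of
continuity $\omega$ of its unit normal satisfies $\int_0^1\omega(t)\,dt/t<\infty$.

\begin{theorem}\label{T:main}
Let $\OM$ be a bounded convex domain in $\C^n$. Suppose that each complex face $F$ of $\OM$ satisfies
at least one of the following conditions.
\begin{enumerate}
\item[$a)$] The inequality \eqref{E:vis} holds for all distinct $p,q\in F$.
\item[$b)$] The boundary is Dini-smooth near $F$, and for each $w\in F$,
\[
 \lim_{\delta\to0^+}\,\limsup_{j\to\infty}\,\Theta(w_j,\delta)=0
\]
whenever $w_j=w$ for all $j$, or $w_j\to w$ transversally.
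\end{enumerate}
Then every complex geodesic of $\OM$ extends continuously to $\overline\D$.
\end{theorem}

\begin{remark}
Condition $(a)$ holds when $F$ is a point and when $\OM$ is visible. So the theorem contains
Result~\ref{R:Bh}, for every $\alpha>0$ and without smoothness, and the extension statements of
Result~\ref{R:Ni}. The new case is $(b)$. For a Dini-smooth domain, visibility amounts to
$\Theta(w,\delta)\to0$ uniformly in $w$ (Proposition~\ref{P:vis}). Condition $(b)$ asks for uniformity
along transversal approach only.
\end{remark}

\begin{remark}
Condition $(b)$ can be checked by elementary geometry. Put
$S_w(t):=\{z\in H_w:\dist(z,\OM)\leq t\}$, and let $r_w(t)$ be the largest radius of a closed affine
disc in $S_w(t)$. By Lemma~\ref{L:HL}, it is enough to verify $(b)$ with $\Theta(w_j,\delta)$ replaced
by the smaller of $\diam S_{w_j}(\delta)$ and $\int_0^\delta r_{w_j}(t)\,dt/t$.
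\end{remark}

Our second theorem shows that $(b)$ reaches domains that are not visible. It also limits what a
necessary and sufficient condition can look like. We give the bounded convex domains in $\C^n$ the
topology of Hausdorff convergence of closures, and the nonempty compact subsets of $\{0,1\}^{\N}$
their Hausdorff topology.

\begin{theorem}\label{T:Borel}
Let $n\geq3$. To each nonempty compact set $X\subset\{0,1\}^{\N}$ one can assign, continuously, a
bounded convex domain $\OM_X\subset\C^n$ whose boundary is $\smoo^{1,1}$-smooth and contains no
analytic disc, so that the following are equivalent:
\begin{enumerate}
\item[$i)$] every complex geodesic of $\OM_X$ extends continuously to $\overline\D$;
\item[$ii)$] $\OM_X$ satisfies the hypothesis of Theorem~\ref{T:main};
\item[$iii)$] every sequence in $X$ has only finitely many terms equal to $1$.
\end{enumerate}
If $X$ is infinite, then $\OM_X$ is not visible. Moreover, the bounded convex domains in $\C^n$ all of
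whose complex geodesics extend continuously do not form a Borel set.
\end{theorem}

For instance, let $X$ consist of the sequences with at most one nonzero term. Then
Theorem~\ref{T:main} applies to $\OM_X$, although $\OM_X$ is not visible.

\begin{remark}
By the last assertion, no property that defines a Borel set of domains can be equivalent to continuous
extension when $n\geq3$. This excludes every criterion built by countably many operations from
quantities that depend continuously on the domain, even for $\smoo^{1,1}$-smooth domains without
boundary discs. The hypothesis of Theorem~\ref{T:main} is not of this kind, because it concerns
uncountably many points with no uniformity among them. It is still not necessary in general, as
Example~\ref{Ex:good} shows. We do not know whether the last assertion of Theorem~\ref{T:Borel} holds
for $n=2$.
\end{remark}

Section~\ref{S:HL} studies $\Theta$, and Section~\ref{S:main} proves Theorem~\ref{T:main}. The two
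examples are verified in Section~\ref{S:ex}, and Theorem~\ref{T:Borel} is proved in
Section~\ref{S:Borel}. The letters $c$ and $C$ denote positive constants that may change from line to
line.

\section{A Hardy--Littlewood-type lemma and its consequences}\label{S:HL}

We first record some standard facts. If $u$ is holomorphic on $\D$ and $\re u>0$, then the
Schwarz--Pick lemma gives
\begin{equation}\label{E:har}
 |u(\zt)|\leq e^{2\poi(\zt,\eta)}|u(\eta)| .
\end{equation}
If $\zt$ lies on the segment $[0,\eta]$, then $e^{2\poi(\zt,\eta)}\leq2(1-|\zt|)/(1-|\eta|)$.
Projecting $\OM$ into a supporting half-plane at a boundary point nearest to $z$ gives
\begin{equation}\label{E:low}
 K_\OM(o,z)\geq\tfrac12\log\big(d_\OM(o)/d_\OM(z)\big).
\end{equation}

Let $E\subset\bdy\OM$ be a compact set near which $\bdy\OM$ is Dini-smooth. By Nikolov--Andreev
\cite[Theorem 7]{NA},
\begin{equation}\label{E:up}
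 K_\OM(o,z)\leq\tfrac12\log\big(1/d_\OM(z)\big)+C\qquad\text{for $z\in\OM$ near $E$}.
\end{equation}
Writing $\bdy\OM$ as a graph over its tangent hyperplanes, we also get a nondecreasing function
$\omega:[0,\infty)\to[0,1]$ with $\int_0^1\omega(t)\,dt/t<\infty$ and
\begin{equation}\label{E:dini}
 \dist(w+iy\nu_w,\OM)\leq|y|\,\omega(|y|)\qquad\forall w\in E,\ y\in\R .
\end{equation}

The first lemma is obtained by integrating a derivative bound along a radius, as in the
Hardy--Littlewood-type lemma of \cite{Bh}.

\begin{lemma}\label{L:HL}
We have $\Theta(w,\delta)\leq\diam S_w(2\delta)$ and
$\Theta(w,\delta)\leq4\int_0^{4\delta}r_w(t)\,dt/t$.
\end{lemma}
\begin{proof}
Let $g$ and $r$ be as in Definition~\ref{D:theta}. The function $\dist(\,\cdot\,,\OM)$ is convex, so
$\dist(g,\OM)$ is bounded and subharmonic. Hence
\[
 \dist(g(\zt),\OM)\leq2\delta(1-r)/(1-|\zt|).
\]
In particular $g(0),g(r)\in S_w(2\delta)$, which gives the first bound.

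For $0\leq s\leq r$ put $a=(1-s)/2$ and $t=4\delta(1-r)/(1-s)$. Then $g$ maps the closed disc with
centre $s$ and radius $a$ into the convex set $S_w(t)$. For $|\lambda|\leq1$ we have
\begin{equation}\label{E:fejer}
 g(s)+\tfrac12a\lambda g'(s)=\int_{\bdy\D}g(s+a\xi)\big(1+\re(\lambda\bar\xi)\big)\,dm(\xi),
\end{equation}
and the right-hand side is an average of points of $S_w(t)$. So $\|g'(s)\|\leq4r_w(t)/(1-s)$. Integrate
over $[0,r]$, using $ds/(1-s)=dt/t$.
\end{proof}

The next lemma passes from discs in $H_w$ to discs in $\OM$. The point $w$ need not be a boundary point
nearest to $z$, and we shall use this freedom.

\begin{lemma}\label{L:key}
Let $E$ be as above. There is a constant $C$ such that if $w\in E$, $z,\tilde z\in\OM$ and
$|\ell_w(z)|\,e^{2K_\OM(z,\tilde z)}\leq\delta$, then
\[
 \|z-\tilde z\|\leq2\Theta(w,C\delta)+2\delta .
\]
\end{lemma}
\begin{proof}
Assume $z\neq\tilde z$. Choose a complex geodesic $\psi$ with $\psi(0)=z$ and $\psi(r)=\tilde z$, where
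$0<r<1$. Put $u=\ell_w\circ\psi$. Then $\re u>0$ and $|u|\leq R:=\diam\OM$. Also
$|u(0)|\leq\delta(1-r)$, and $|u(r)|\leq\delta$ by \eqref{E:har}. The map
\[
 g:=\tfrac12(w+\pi_w\circ\psi)=\tfrac12\psi+\tfrac12\big(w-i(\im u)\nu_w\big)-\tfrac12(\re u)\nu_w
\]
takes values in $\pi_w(\OM)$. By convexity and \eqref{E:dini},
\[
 2\dist(g,\OM)\leq\re u+|u|\,\omega(|u|).
\]

The mean of $\re\bv u$ is at most $|u(0)|$. For the second term we use Kolmogorov's weak-type argument.
For $s>0$, the bounded function $u/(u+s)$ has positive real part, and this real part is at least $1/2$
where $|u|\geq s$. Taking means, we get $m\{|\bv u|\geq s\}\leq2|u(0)|/s$. Therefore
\[
 \int|\bv u|\,\omega(|\bv u|)\,dm\leq\sum_{k\geq0}\frac{R}{2^k}\,\omega\Big(\frac{R}{2^k}\Big)\,
 m\Big\{|\bv u|\geq\frac{R}{2^{k+1}}\Big\}\leq4|u(0)|\sum_{k\geq0}\omega\Big(\frac{R}{2^k}\Big),
\]
and the last series converges. Thus $\int\dist(\bv g,\OM)\,dm\leq C\delta(1-r)$, and so
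$\|g(r)-g(0)\|\leq\Theta(w,C\delta)$. Finally,
$\|z-\tilde z\|\leq2\|g(r)-g(0)\|+|u(0)|+|u(r)|$.
\end{proof}

The following proposition is not needed for the two theorems. It shows that nothing is lost by working
with $\Theta$, and that every visible Dini-smooth convex domain satisfies condition $(b)$.

\begin{proposition}\label{P:vis}
If $\bdy\OM$ is Dini-smooth everywhere, then $\OM$ is visible if and only if
$\sup_{w\in\bdy\OM}\Theta(w,\delta)\to0$ as $\delta\to0^+$.
\end{proposition}
\begin{proof}
By compactness, visibility means that $\|z-\tilde z\|\to0$ as $(z|\tilde z)_o\to\infty$.

Suppose that $\Theta\to0$ uniformly, and let $M=(z|\tilde z)_o$. As in \cite{NS}, choose $y$ on a
geodesic segment from $z$ to $\tilde z$ with $K_\OM(z,y)=K_\OM(o,z)-M$ and
$K_\OM(\tilde z,y)=K_\OM(o,\tilde z)-M$. If $w$ is a boundary point nearest to $z$, then
$\ell_w(z)=d_\OM(z)$. So \eqref{E:up} gives $|\ell_w(z)|e^{2K_\OM(z,y)}\leq Ce^{-2M}$. By
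Lemma~\ref{L:key}, $\|z-y\|\to0$ as $M\to\infty$, and likewise $\|\tilde z-y\|\to0$.

Conversely, suppose that $\OM$ is visible. Let $g$ and $r$ be as in Definition~\ref{D:theta}, with
$\delta$ small, and put $t=\delta(1-r)$. The constants below do not depend on $w$, $g$, $r$ or $\delta$.
Adding a nonnegative constant to the Poisson integral of $\dist(\bv g,\OM)$, we find a holomorphic
function $U$ with
\[
 U(0)=t,\qquad \dist(g,\OM)\leq\re U,\qquad 0<\re U\leq C.
\]
Let $\varphi$ be a complex geodesic with $\varphi(0)=o$ and $\varphi(s)=w+t\nu_w$, where $0<s<1$.
Since $d_\OM(w+t\nu_w)\geq t/2$, we have $1-s\geq ct$ by \eqref{E:up}. By \eqref{E:low},
$d_\OM(\varphi(\zt))\geq c(1-|\zt|)$. Define $\kappa$ by $1/(1+\kappa t)=s$, so that $\kappa\geq c$,
and put $\psi_0=\varphi(1/(1+\kappa U))$. Then
\[
 d_\OM(\psi_0)\geq c\,\frac{\kappa\re U}{1+\kappa\re U}\geq c'\re U\geq c'\dist(g,\OM).
\]
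By convexity, $\psi_1=(1-\theta)\psi_0+\theta g$ maps $\D$ into $\OM$ for $\theta=c'/(2+c')$.

For $i=0,1$ we have $d_\OM(\psi_i(0))\leq\re\ell_w(\psi_i(0))\leq t$. Hence, by the triangle inequality
and \eqref{E:low},
\[
 (\psi_i(0)|\psi_i(r))_o\geq K_\OM(o,\psi_i(0))-\poi(0,r)\geq\tfrac12\log\big(d_\OM(o)/(2\delta)\big).
\]
So $\|\psi_i(r)-\psi_i(0)\|\to0$ uniformly as $\delta\to0^+$, and the same follows for
$\|g(r)-g(0)\|$.
\end{proof}

\section{The proof of Theorem~\ref{T:main}}\label{S:main}

We need the dual map of a complex geodesic. Write $z\cdot v=\sum_jz_jv_j$.

\begin{result}[Lempert, Royden--Wong; see {\cite[Chapter 11]{JP}}]\label{R:dual}
Let $f$ be a complex geodesic of a bounded convex domain $\OM$. There is a map $h:\D\to\C^n$ with
components in the Hardy space $H^1$ such that, for almost every $\zt\in\bdy\D$,
\[
 \re\big[(\bv f(\zt)-z)\cdot\bar\zt\,\bv h(\zt)\big]>0\qquad\forall z\in\OM .
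\]
\end{result}

The next lemma assumes no regularity. It is close to \cite[Lemma 3]{N2}, which concerns complex lines
through pairs of points. Our proof is different and adapts Lempert's use of the dual map in \cite{Le}.

\begin{lemma}\label{L:face}
The cluster set of a complex geodesic of $\OM$ at any point of $\bdy\D$ is contained in a single
complex face.
\end{lemma}
\begin{proof}
We may take the point to be $1$. Let $\Gamma$ be the cluster set of $f$ there, and put
$A_z(\zt)=(f(\zt)-z)\cdot h(\zt)$. Below, $1/2\leq s<1$. We use repeatedly that an $H^1$ function is the
Poisson integral of its boundary values.

First, let $G(\zt)=A_{f(0)}(\zt)/\zt\in H^1$. Apply Result~\ref{R:dual} to all $z$ in a ball about
$f(0)$. This gives $\re\bv G\geq c\|\bv h\|\geq c'|\bv G|$ almost everywhere. Hence $G$ takes values in
a sector about the positive axis of aperture less than $\pi$, and $\re G^\beta>0$ for some $\beta>1$.
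By \eqref{E:har}, $|G(s)|^\beta\geq c(1-s)$. Since $|G(s)|\leq C\|h(s)\|$, we get
\begin{equation}\label{E:f1}
 (1-s)/\|h(s)\|\longrightarrow0\qquad\text{as $s\to1$}.
\end{equation}

Second, fix $z\in\OM$ and put $a=A_z(0)$. The function $(A_z(\zt)-a)/\zt+\bar a\zt$ is in $H^1$. Its
real part on $\bdy\D$ is $\re(\bar\zt\bv A_z)>0$, so its real part is positive in $\D$. Hence
\begin{equation}\label{E:f2}
 \re A_z(s)\geq-2|a|(1-s).
\end{equation}

Third, let $1/2\leq|\eta|<1$. On $\bdy\D$ we have $(\zt-\eta)(1-\bar\eta\zt)=\zt|\zt-\eta|^2$. So the
$H^1$ function $A_{f(\eta)}(\zt)/[(\zt-\eta)(1-\bar\eta\zt)]$ has positive real part. Its value at $0$
is $(f(\eta)-f(0))\cdot h(0)/\eta$, which is bounded independently of $\eta$. By \eqref{E:har},
$|A_{f(\eta)}(s)|\leq C|s-\eta|\,|1-\bar\eta s|/(1-s)$. Letting $\eta\to1$ along suitable sequences, we
get
\begin{equation}\label{E:f3}
 |A_p(s)|\leq C(1-s)\qquad\forall p\in\Gamma .
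\end{equation}

Choose $s_k\to1$ such that $f(s_k)\to q$ and $h(s_k)/\|h(s_k)\|\to v$. Divide \eqref{E:f2} and
\eqref{E:f3} by $\|h(s_k)\|$ and use \eqref{E:f1}. We obtain $\re[(q-z)\cdot v]\geq0$ for $z\in\OM$,
and $(q-p)\cdot v=0$ for $p\in\Gamma$. Since $\OM$ is open, the hyperplane $\{z:(q-z)\cdot v=0\}$ misses
$\OM$. It contains $\Gamma$.
\end{proof}

The main point in what follows is that a complex geodesic can approach a face only in two ways: in the
normal direction, or over a transversal sequence of boundary points.

\begin{proof}[The proof of Theorem~\ref{T:main}]
Let $f$ be a complex geodesic. After a rotation, it suffices to show that its cluster set $\Gamma$ at
$1$ is a point. We may take $o=f(0)$. By Lemma~\ref{L:face}, $\Gamma$ lies in a complex face $F$. As
$\zt,\eta\to1$, the quantity $(f(\zt)|f(\eta))_o$ tends to infinity, since it equals the corresponding
quantity in $\D$. So $\Gamma$ is a point if $F$ satisfies $(a)$.

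Assume that $F$ satisfies $(b)$. Let $E$ be a compact neighbourhood of $F$ in $\bdy\OM$ near which
$\bdy\OM$ is Dini-smooth. The hyperplane that defines $F$ lies in a real supporting hyperplane, and
the latter is tangent to $\bdy\OM$ at every point of $F$. Hence $\ell_w$ is the same function $\ell$ for
all $w\in F$.

Let $w(\zt)$ be a boundary point nearest to $f(\zt)$. For $\zt$ near $1$ we have $w(\zt)\in E$, and
\eqref{E:up} gives
\begin{equation}\label{E:depth}
 \ell_{w(\zt)}(f(\zt))=d_\OM(f(\zt))\leq C(1-|\zt|).
\end{equation}
By \eqref{E:har}, it follows that $|\ell_{w(t)}(f(s))|\leq2C(1-s)$ for $0\leq s\leq t<1$ with $t$ near
$1$. As $t\to1$, $w(t)$ approaches $F$, so $\ell_{w(t)}\to\ell$. Thus $u:=\ell\circ f$ satisfies
$|u(s)|\leq2C(1-s)$. By the Herglotz representation of $1/u$, the function $(1-\zt)/u(\zt)$ has a
nontangential limit in $[0,\infty)$ at $1$, and we have just seen that this limit is not zero. So there
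is a real number $a>0$ such that
\begin{equation}\label{E:julia}
 u(\zt)=a(1-\zt)(1+o(1))\qquad\text{as $\zt\to1$ nontangentially}.
\end{equation}

Now let $w\in\Gamma$. Choose $\eta_j=|\eta_j|e^{i\theta_j}\to1$, with $\theta_j\to0$, such that
$f(\eta_j)\to w$. We claim that, along a subsequence, there are points $w_j\in E$ that are either all
equal to $w$ or converge transversally to $w$, and that satisfy
\begin{equation}\label{E:claim}
 |\ell_{w_j}(f(\eta_j))|\leq C(1-|\eta_j|).
\end{equation}
If a subsequence of $(\eta_j)$ converges nontangentially, take $w_j=w$ and use \eqref{E:julia}.

Otherwise $1-|\eta_j|=o(|\theta_j|)$. In this case take $w_j=w(\eta_j)$. Then $w_j\to w$, and
\eqref{E:claim} is \eqref{E:depth}. Fix $\eps>0$ and put $\xi_j=(1-\eps|\theta_j|)e^{i\theta_j}$. These
points tend to $1$ nontangentially, and $\xi_j\in[0,\eta_j]$ for large $j$. By \eqref{E:julia},
\eqref{E:har} and \eqref{E:claim},
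\[
 \ell(f(\xi_j))=a(\eps|\theta_j|-i\theta_j)+o(|\theta_j|),\qquad
 |\ell_{w_j}(f(\xi_j))|\leq2C\eps|\theta_j| .
\]
Therefore
\[
 \limsup_{j\to\infty}\ \inf_{z\in\OM}\frac{\re\ell(z)+|\ell_{w_j}(z)|}{|\ell(z)|}\leq(1+2C/a)\eps .
\]
As $\eps$ is arbitrary, $w_j\to w$ transversally. This proves the claim.

Fix $s\in(0,1)$. For large $j$, apply Lemma~\ref{L:key} at $w_j$ with $z=f(\eta_j)$ and
$\tilde z=f(se^{i\theta_j})$. By \eqref{E:claim} we may take $\delta=2C(1-s)$. Letting $j\to\infty$, we
get
\[
 \|w-f(s)\|\leq2\limsup_{j\to\infty}\Theta\big(w_j,C'(1-s)\big)+C'(1-s),
\]
where $C'$ does not depend on $s$. By $(b)$, $f(s)\to w$ as $s\to1$. Since $w\in\Gamma$ was arbitrary,
$\Gamma$ is a point.
\end{proof}

\section{A construction, and the two examples}\label{S:ex}

Let $\B$ be the unit ball of $\C^{n-1}$, and write $z=(z',z_n)$. For a function $\phi$ on $\overline\B$
and $a\in\overline\B$, put
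\[
 \osc_\phi(a,s):=\sup\{|\phi(\xi)-\phi(a)|:\xi\in\overline\B,\ \|\xi-a\|\leq s\}.
\]
We shall enclose the graph of a holomorphic function on $\B$ in a convex subdomain of $\B\times\C$. The
use of a coordinate projection to recognize geodesics comes from \cite[Example 1.2]{Bh}. The new
difficulty is to keep analytic discs out of the boundary.

\begin{lemma}\label{L:model}
To each continuous function $\phi:\overline\B\to[-1,1]$ one can assign a bounded convex domain
$\OM_\phi\subset\B\times\C$ with $\smoo^{1,1}$-smooth boundary, depending continuously on $\phi$ in the
supremum norm, with the following properties.
\begin{enumerate}
\item[$1)$] If $G$ is holomorphic on $\B$, $\re G=\phi$ and $|\im G|\leq2$, then
$\zt\mapsto(\zt q,G(\zt q))$ is a complex geodesic of $\OM_\phi$ for each $q\in\bdy\B$.
\item[$2)$] If $w\in\bdy\OM_\phi$ and $z\in\OM_\phi$, then
$|\ell_w(z)-(1-\ip{z'}{w'})|\leq C(1-\|w'\|^2)^{1/2}$.
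\item[$3)$] If $w\in\bdy\OM_\phi$ and $\|w'\|<1$, then the complex face through $w$ is $\{w\}$.
\item[$4)$] If $w\in\bdy\OM_\phi$ and $0<t\leq1$, then $r_w(t)\leq Ct^{1/8}+\osc_\phi(w',t^{1/16})$.
\item[$5)$] The boundary contains no nonconstant analytic disc.
\end{enumerate}
\end{lemma}
\begin{proof}
For a probability measure $\mu$ on $\overline\B$ with barycentre $b_\mu$, and
$(z',x)\in\C^{n-1}\times\R$, put
\[
 \Phi_\mu(z',x)=\tfrac14\int\|\xi-z'\|^2d\mu(\xi)+\tfrac14\|z'-b_\mu\|^2+\Big(x-\int\phi\,d\mu\Big)^2 .
\]
Let $\Phi=\min_\mu\Phi_\mu$; the minimum is attained by weak compactness. Then $\Phi\geq0$, and point
masses show that $\Phi(z',\phi(z'))=0$ for $z'\in\overline\B$. Expanding the squares gives
\[
 \tfrac12\|z'\|^2+\Phi_\mu=\tfrac14\int\|\xi\|^2d\mu+\|z'-\tfrac12b_\mu\|^2
 +\Big(x-\int\phi\,d\mu\Big)^2 .
\]
This is jointly convex in $(z',x,\mu)$, so $\frac12\|z'\|^2+\Phi$ is convex. Subtracting $\|z'\|^2+x^2$
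from the latter leaves a minimum of affine functions, which is concave. These two facts imply that
$\Phi$ has a Lipschitz gradient, with an absolute constant. Define
\[
 \chi(z)=\Phi(z',\re z_n)+(|\im z_n|-2)_+^2,\qquad \rho(z)=\|z'\|^2+\chi(z),\qquad \OM_\phi=\{\rho<1\}.
\]
Then $\rho-\frac12\|z'\|^2$ is convex, $\rho(0,\phi(0))=0$, and
$\OM_\phi\subset\B\times\{|\re z_n|<2,\ |\im z_n|<3\}$. Hence $c\leq\|\nabla\rho\|\leq C$ on
$\bdy\OM_\phi$, and the boundary is $\smoo^{1,1}$-smooth. Changing $\phi$ by at most $\eps$ changes
$\rho$ by $O(\eps)$ on bounded sets. By convexity, it changes $\overline\OM_\phi$ by $O(\eps)$ in the
Hausdorff distance.

The map in $(1)$ takes values in $\OM_\phi$. It has the holomorphic left inverse $z\mapsto\ip{z'}{q}$,
which maps $\OM_\phi$ into $\D$. So it is a complex geodesic.

Fix $w\in\bdy\OM_\phi$ and put $e=1-\|w'\|^2=\chi(w)$. Since $\chi$ is nonnegative and has a Lipschitz
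gradient, $\|\nabla\chi(w)\|\leq C\sqrt e$. Thus $\nu_w=(-w',0)+O(\sqrt e)$, which gives $(2)$.

The convexity of $\rho-\frac12\|z'\|^2$ yields
\begin{equation}\label{E:strong}
 \rho(z)\geq1-\|\nabla\rho(w)\|\re\ell_w(z)+\tfrac12\|z'-w'\|^2\qquad\forall z\in\C^n .
\end{equation}
At $z=(w',\phi(w'))$ we have $\rho(z)=1-e$, so $\re\ell_w(z)\geq ce$. Hence the last component of
$\nu_w$ has modulus at least $ce$. Now let $z\in S_w(t)$ with $t\leq1$. Then $\rho(z)\leq1+Ct$, and
\eqref{E:strong} gives $\|z'-w'\|\leq C\sqrt t$.

If $e\geq t^{1/4}$, then the equation $\ell_w(z)=0$ gives $|z_n-w_n|\leq C\sqrt t/e\leq Ct^{1/4}$. This
proves $(3)$, and also $(4)$ in this case.

If $e<t^{1/4}$, then $\Phi(z',\re z_n)\leq1+Ct-\|z'\|^2\leq Ct^{1/4}$. A minimizing measure $\mu$
therefore satisfies
\[
 \int\|\xi-w'\|^2d\mu\leq Ct^{1/4},\qquad\Big|\re z_n-\int\phi\,d\mu\Big|\leq Ct^{1/8}.
\]
By Chebyshev's inequality, $\mu\{\|\xi-w'\|>t^{1/16}\}\leq Ct^{1/8}$. So
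\[
 |\re z_n-\phi(w')|\leq Ct^{1/8}+\osc_\phi(w',t^{1/16}).
\]
Along an affine disc $z+\overline\D V$, the function $\re z_n$ covers an interval of length $2|V_n|$.
Together with the bound on $\|z'-w'\|$, this proves $(4)$.

Finally, an analytic disc in the boundary that passes through $w$ lies in $H_w$, by the minimum
principle for $\re\ell_w$. If it were nonconstant, \eqref{E:fejer} would give $r_w(0)>0$. This
contradicts $(4)$, because $\phi$ is continuous.
\end{proof}

\begin{proof}[The proof of Example~\ref{Ex:bad}]
We use a classical function with continuous real part and discontinuous imaginary part. On $\B$ put
\[
 \Lambda=10-\log(1-z_1),\qquad G=i\sin(\log\Lambda).
\]
Then $\re\Lambda\geq9$ and $|\im\log\Lambda|\leq\pi/(2\re\Lambda)$. It follows that
\[
 |G|\leq2,\qquad|\re G|\leq2/\re\Lambda,\qquad\|dG\|\leq1/|1-z_1| .
\]
So $\phi=\re G$ extends continuously to $\overline\B$. For $s\leq1/4$, use the second bound when
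$|1-a_1|\leq2\sqrt s$ and the third bound otherwise. This gives $\osc_\phi(a,s)\leq C/\log(1/s)$.

Let $\OM=\OM_\phi$. By Lemma~\ref{L:model}$(1)$ with $q=(1,0,\dots,0)$, it has a complex geodesic whose
last component is $i\sin\log(10-\log(1-\zt))$. This has no radial limit at $1$.

Let $w$ be a boundary point nearest to $z\in\OM$, put $d=d_\OM(z)$, and suppose that
$z+\overline\D V\subset\overline\OM$. Since $\re\ell_w\geq0$ on this disc, $|\ip{V}{\nu_w}|\leq d$. So
$\pi_w$ maps the disc onto a disc in $S_w(2d)$ of radius at least $\|V\|-d$. By
Lemma~\ref{L:model}$(4)$, $\|V\|\leq d+r_w(2d)\leq C/\log(1/d)$ for small $d$.
\end{proof}

\begin{proof}[The proof of Example~\ref{Ex:good}]
The domain $\OM$ is convex because $|z_1|^2/\re z_1$ is convex for $\re z_1>0$, and it lies in $\D^2$.
As $t\to0^+$, the points $(t,0)$ and $(t,1/2)$ stay at bounded Kobayashi distance and tend to different
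boundary points. So $\OM$ is not visible.

Where $z_1\neq0$, the boundary is smooth, with defining function $(1-|z_2|^2)^{-1}-\re(1/z_1)$. Let $f$
be a complex geodesic and let $h$ be given by Result~\ref{R:dual}. We omit the dots on boundary values.
Almost everywhere on $\bdy\D$ we have $f\in\bdy\OM$ and $f_1\neq0$, and $\bar\zt h$ is a positive
multiple of the complex gradient of the defining function. Put $N=(1-|f_2|^2)^{-1}$ on $\bdy\D$. Then
\[
 Q_1:=2\bar\zt f_1^2h_1>0,\qquad Q_2:=\bar\zt f_2h_2=Q_1|f_2|^2N^2=Q_1(N^2-N).
\]
A nonnegative function in $\bar\zt H^1$ is a trigonometric polynomial of degree at most one. So
$Q_k=|b_k|^2$, where $b_k$ is a polynomial of degree at most one that has no zero in $\D$ or vanishes
identically. Here $b_1\not\equiv0$.

The function $N$ is the boundary value of the positive harmonic function $\re(1/f_1)$, so it is
integrable. Since $|b_2/b_1|\leq N$, the quotient $b_2/b_1$ has no pole on $\bdy\D$. Therefore
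$N=\frac12(1+\sqrt{1+4|b_2/b_1|^2})$ is real-analytic on $\bdy\D$.

If $b_2\equiv0$, then $f_2\equiv0$. Otherwise, the identity $|f_2|=|b_2/b_1|/N$ shows that the outer
factor of $f_2$ extends holomorphically across $\bdy\D$. Its inner factor divides the polynomial
$f_2h_2$, so it is a finite Blaschke product. Thus $f_2$ extends.

Next, $\re(1/f_1)$ is the Poisson integral of $N\,dm+\mu$, where $\mu$ is a singular measure. The
function $2f_1^2h_1$ is a polynomial with at most one zero on $\bdy\D$, and $h_1\in H^1$. So $1/f_1$ has
bounded $L^2$ means on every closed arc that avoids this zero. Hence $\mu$ is a multiple of a point
mass, and $1/f_1$ extends meromorphically across $\bdy\D$. As $f_1$ is bounded in $\D$, it extends
holomorphically.
\end{proof}

\section{The proof of Theorem~\ref{T:Borel}}\label{S:Borel}

We apply Lemma~\ref{L:model} to the real part of a sum of peak functions indexed by finite binary words.
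Along a branch of the binary tree, the peaks converge transversally and one geodesic runs through all of
them. Peaks that lie off a branch approach its limit point complex-tangentially, and are therefore
harmless.

We shall use the triangle inequality for $|1-\ip{a}{b}|^{1/2}$ on $\overline\B$
\cite[Proposition 5.1.2]{Ru}, and the elementary bound
\begin{equation}\label{E:ball}
 \|a-b\|^2\leq2\re(1-\ip ab)\qquad\forall a,b\in\overline\B .
\end{equation}

\begin{proof}[The proof of Theorem~\ref{T:Borel}]
\emph{Step 1: the domains.} Put $s_1=1/100$ and define recursively
\[
 \gamma_k=s_k^6,\qquad L_k=8^k\log(1/\gamma_k),\qquad\eps_k=e^{-L_k},\qquad s_{k+1}=\eps_k .
\]
For a finite or infinite binary sequence $\sigma$, let $\theta_\sigma=\sum_i\sigma_is_i$. If two
sequences first differ in place $i$, then their values of $\theta$ differ by at least $s_i/2$. Since
$n\geq3$, we may put $q(\theta)=(\cos\theta,\sin\theta,0,\dots,0)\in\bdy\B$.

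By a \emph{word} we mean a finite binary sequence that ends in $1$. For a word $\tau$ of length $k$ and
$a\in\overline\B$, put
\[
 q_\tau=e^{is_k^2}q(\theta_\tau),\qquad
 G_\tau(a)=-\frac{i}{L_k}\log\big(\eps_k+1-\ip{a}{q_\tau}\big),
\]
and let $U_\tau=\{a\in\overline\B:|1-\ip{a}{q_\tau}|<\gamma_k\}$.

The sets $\overline U_\tau$ are pairwise disjoint. To see this, let $\tau\neq\tau'$ have lengths
$k\leq l$. If $k<l$, then $|1-\ip{q_\tau}{q_{\tau'}}|\geq\sin(s_k^2-s_l^2)\geq s_k^2/4$. If $k=l$, then
$|1-\ip{q_\tau}{q_{\tau'}}|\geq1-\cos(s_k/2)\geq s_k^2/16$. Since $2s_k^3<s_k/4$, the triangle inequality
gives the assertion. We also have, for all real $t$ and $\theta$,
\begin{equation}\label{E:real}
 |1-\ip{tq(\theta)}{q_\tau}|\geq\sin(s_k^2)\geq s_k^2/2>\gamma_k .
\end{equation}

The argument of the logarithm in $G_\tau$ has positive real part, and its modulus lies in $[\eps_k,3]$.
Off $U_\tau$ its modulus is at least $\gamma_k$. Hence
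\[
 |\re G_\tau|\leq\frac{\pi}{2L_k}\leq8^{-k},\qquad-8^{-k}\leq\im G_\tau\leq1,\qquad
 |\im G_\tau|\leq8^{-k}\ \text{ off $U_\tau$}.
\]
There are $2^{k-1}$ words of length $k$, and $\sum_k2^{k-1}8^{-k}=1/6$.

Let $T_X$ be the set of words that are initial segments of elements of $X$, and put
$G_X=\sum_{\tau\in T_X}G_\tau$. The series converges locally uniformly in $\B$, and $|\im G_X|\leq7/6$.
Its real part converges uniformly on $\overline\B$ to a continuous function $\phi_X$ with
$|\phi_X|\leq1/6$. For each $\tau$, the set $\{X:\tau\in T_X\}$ is open and closed. So $\phi_X$ depends
continuously on $X$. We define $\OM_X=\OM_{\phi_X}$. For $a\in\B$ we have
\begin{align}
 \im G_X(a)&\leq1/6&&\text{if $a$ lies in no $U_\tau$},\label{E:off}\\
 \im G_X(a)&\geq2/3&&\text{if $|1-\ip{a}{q_\tau}|\leq2\eps_k$ for some $\tau\in T_X$ of length $k$}.
 \label{E:on}
\end{align}
For \eqref{E:on}, note that $\im G_\tau(a)\geq1-(\log3)/L_k\geq5/6$. By Lemma~\ref{L:model}$(1)$, each
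map $f_q(\zt)=(\zt q,G_X(\zt q))$, $q\in\bdy\B$, is a complex geodesic of $\OM_X$. All of them pass
through $o:=(0,G_X(0))$.

\smallskip
\emph{Step 2: $(i)$ implies $(iii)$.} Suppose that $\sigma\in X$ has infinitely many terms equal to $1$,
and put $q=q(\theta_\sigma)$. By \eqref{E:real} and \eqref{E:off}, $\im G_X(tq)\leq1/6$ for $0\leq t<1$.

If $\sigma_k=1$, let $\tau=(\sigma_1,\dots,\sigma_k)$ and $\zt_k=(1-\eps_k)e^{is_k^2}$. Since
$0\leq\theta_\sigma-\theta_\tau\leq2\eps_k$,
\[
 |1-\ip{\zt_kq}{q_\tau}|=1-(1-\eps_k)\cos(\theta_\sigma-\theta_\tau)\leq2\eps_k .
\]
So $\im G_X(\zt_kq)\geq2/3$ by \eqref{E:on}. As $\zt_k\to1$, the geodesic $f_q$ has no limit at $1$.

\smallskip
\emph{Step 3: failure of visibility.} If $X$ is infinite, then $T_X$ contains words $\tau$ of arbitrarily
large length $k$. Consider the points $f_{q_\tau}(1-\gamma_k)$ and $f_{q_\tau}(1-\eps_k)$. The point
$(1-\gamma_k)q_\tau$ lies in $\overline U_\tau\setminus U_\tau$, so \eqref{E:off} applies to it. By
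\eqref{E:on}, the two points are at Euclidean distance at least $1/2$. Their Gromov product at $o$ is
$\poi(0,1-\gamma_k)$, which tends to infinity. So $\OM_X$ is not visible.

\smallskip
\emph{Step 4: $(iii)$ implies $(ii)$.} Assume $(iii)$. One-point faces satisfy $(a)$, so let $w$ lie in a
face with more than one point. By parts $(3)$ and $(2)$ of Lemma~\ref{L:model}, $q:=w'$ is a unit vector
and $\ell_w(z)=1-\ip{z'}{q}$. Let $(w_j)$ be constantly equal to $w$ or converge transversally to $w$. We
claim that
\begin{equation}\label{E:avoid}
 \text{there is an $N$ such that no $w_j'$ lies in a set $U_\tau$ with $\tau\in T_X$ of length $>N$}.
\end{equation}
Each $w_j'$ lies in at most one $U_\tau$. This settles the constant case.

In the transversal case, suppose that \eqref{E:avoid} fails. Passing to a subsequence, we have
$w_j'\in U_{\tau_j}$, where $\tau_j\in T_X$ has length $k_j\to\infty$. As $X$ is compact, we may assume
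that $\tau_j$ converges termwise to some $\sigma\in X$. Then $q=q(\theta_\sigma)$. Write
\[
 t_j=s_{k_j},\qquad\beta_j=\theta_{\tau_j}-\theta_\sigma,\qquad
 A_j=1-\ip{q_{\tau_j}}{q}=1-e^{it_j^2}\cos\beta_j .
\]
By \eqref{E:real}, $|A_j|\geq t_j^2/2$.

Take $z_j$ as in Definition~\ref{D:trans}, and put $B_j=|1-\ip{z_j'}{q}|$. Since $w_j'\in U_{\tau_j}$, both
$1-\|w_j'\|^2$ and $\|w_j'-q_{\tau_j}\|^2$ are at most $2t_j^6$. So Lemma~\ref{L:model}$(2)$ gives
\[
 |1-\ip{z_j'}{q_{\tau_j}}|\leq|\ell_{w_j}(z_j)|+Ct_j^3=o(B_j+|A_j|).
\]
By the triangle inequality, $|\sqrt{B_j}-\sqrt{|A_j|}\,|=o(\sqrt{B_j}+\sqrt{|A_j|})$. Hence
$B_j/|A_j|\to1$. Using \eqref{E:ball} and transversality once more,
\[
 2\re A_j=\|q_{\tau_j}-q\|^2\leq4|1-\ip{z_j'}{q_{\tau_j}}|+4\re\ell_w(z_j)=o(|A_j|).
\]
But $\re A_j\geq1-\cos\beta_j$, while $|A_j|\leq1-\cos\beta_j+t_j^2$. It follows that $\beta_j=o(t_j)$.
If $\tau_j$ were not an initial segment of $\sigma$, we would have $|\beta_j|\geq t_j/2$. So $\tau_j$ is
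an initial segment of $\sigma$ for all large $j$. Since words end in $1$, this contradicts $(iii)$, and
\eqref{E:avoid} follows.

Now let $\tau$ have length $k$ and let $a\in\overline\B\setminus U_\tau$. Differentiation gives
$\osc_{\re G_\tau}(a,s)\leq2s/(\gamma_kL_k)$ for $s\leq\gamma_k/2$. For all $s$ we have
$\osc_{\re G_\tau}(a,s)\leq\pi/L_k$. Hence
\[
 \int_0^1\osc_{\re G_\tau}(a,s)\,\frac{ds}{s}\leq\frac{1+\pi\log(2/\gamma_k)}{L_k}\leq C8^{-k}.
\]
Fix $M\geq N$. The finitely many functions $G_\tau$ with $\tau$ of length at most $M$ are Lipschitz on
$\overline\B$. Combining Lemma~\ref{L:HL}, Lemma~\ref{L:model}$(4)$ and \eqref{E:avoid}, we get for
$\delta\leq1/4$ and all $j$
\begin{align*}
 \Theta(w_j,\delta)&\leq C\delta^{1/8}+C\int_0^{(4\delta)^{1/16}}\osc_{\phi_X}(w_j',s)\,\frac{ds}{s}\\
 &\leq C\delta^{1/8}+C_M\delta^{1/16}+C\sum_{k>M}4^{-k}.
\end{align*}
Let $\delta\to0^+$ and then $M\to\infty$. This gives condition $(b)$ of Theorem~\ref{T:main}, and so
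$(ii)$ holds.

\smallskip
\emph{Step 5: conclusion.} By Theorem~\ref{T:main}, $(ii)$ implies $(i)$. So the three conditions are
equivalent. By a theorem of Hurewicz (see \cite[\S27]{Ke}), the compact sets $X$ that satisfy $(iii)$ do
not form a Borel set. They form the preimage, under the continuous map $X\mapsto\OM_X$, of the set of
bounded convex domains all of whose complex geodesics extend continuously. Hence the latter set is not
Borel.
\end{proof}

\end{document}
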